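\documentclass{amsart}

\usepackage{latexsym,amssymb}
\DeclareMathOperator{\supp}{supp}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\WWKL}{\mathsf{WWKL}_0}
\newcommand{\DNR}{\mathsf{DNR}}
\newcommand{\BS}{\mathsf{B}\Sigma^0_2}
\newcommand{\CS}{\mathsf{C}\Sigma^0_2}
\newcommand{\IS}{\mathsf{I}\Sigma^0_2}
\newcommand{\N}{\mathbb{N}}
\newcommand{\uhr}{\upharpoonright}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\title{Bounded $\DNR$ implies $\WWKL$ over $\BS$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{reverse mathematics, diagonally non-recursive function, weak weak K\"onig's lemma, algorithmic randomness, bounding scheme}
\subjclass{03B30, 03F35, 03D32, 03H15}

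\begin{document}

\begin{abstract}
We prove that $\RCA+\BS+\forall X\exists k\,\DNR(k,X)\rightarrow\WWKL$ by showing that a $k$-bounded diagonally non-recursive function computes a family of attempts at a path through a tree of positive measure, all but at most $k-1$ of which make progress at each step. This answers, over $\BS$, a question of Dorais, Hirst and Shafer. We also show that, over $\RCA+\BS$, asking for one bound $k$ that serves all $X$ gives a strictly stronger principle.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Reverse mathematics compares theorems by asking which of them imply which over the weak base theory $\RCA$; the standard reference is \cite{Simpson}. Two of its benchmarks concern binary trees. The system $\WKL$ provides a path through every infinite tree $T\subseteq 2^{<\N}$. The weaker system $\WWKL$ of Yu and Simpson \cite{YS} provides one only if $T$ has \emph{positive measure}, that is, if for some rational $q>0$ we have $|T\cap 2^n|\geq q2^n$ for all $n$. The first captures compactness arguments and the second captures Martin-L\"of randomness. Both are closely tied to diagonalization.

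\begin{definition}
A function $g:\N\rightarrow\N$ is \emph{diagonally non-recursive} (DNR) \emph{relative to} $X$ iff $g(e)\neq\Phi^X_e(e)$ whenever $\Phi^X_e(e)\!\downarrow$. It is \emph{$k$-bounded} iff all its values are below $k$. We write $\DNR(k,X)$ for the statement that some $k$-bounded function is DNR relative to $X$.
\end{definition}

It is classical that $\forall X\,\DNR(2,X)$ is equivalent to $\WKL$. With no bound at all, the existence of DNR functions is strictly weaker than $\WWKL$, by Ambos-Spies, Kjos-Hanssen, Lempp and Slaman \cite{AKLS}. An argument of Friedberg (see Jockusch \cite{Jockusch}) shows that every $k$-bounded DNR function computes a $2$-bounded one, but it uses the induction scheme $\IS$. Simpson asked whether this can be avoided. The answer is no, even with the help of the bounding scheme $\BS$.

\begin{theorem}[Dorais, Hirst and Shafer \cite{DHS}]
\label{thDHS}
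$\RCA+\IS+\forall X\exists k\,\DNR(k,X)$ proves $\WKL$, but $\RCA+\BS+\exists k\forall X\,\DNR(k,X)$ does not.
\end{theorem}

\noindent They went on to ask whether either of these two bounded principles implies $\WWKL$, over $\RCA$ or over $\RCA+\BS$. We know of no progress on this question since. A nonstandard bound behaves much like a slowly growing function, and the two closest results in recursion theory both point to a negative answer.

\begin{theorem}[Greenberg and Miller \cite{GM}]
For every computable, nondecreasing and unbounded $h\geq 2$, some DNR function bounded by $h$ computes no Martin-L\"of random set.
\end{theorem}

\begin{theorem}[Downey, Greenberg, Jockusch and Milans \cite{DGJM}]
\label{thDGJM}
No single Turing functional maps every $3$-bounded DNR function to a Martin-L\"of random set, or even to a Kurtz random set.
\end{theorem}

\noindent Nevertheless the answer over $\BS$ is positive. We prove the following.

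\begin{theorem}[$\RCA$]
\label{main}
Let $T$ be a tree of positive measure, and assume $\DNR(k,T)$. Then either $T$ has a path, or there is a sequence $F_0,F_1,\ldots$ of finite sets, each with fewer than $k$ elements, such that $(\forall i)(\exists m)(\forall n\geq m)[i\in F_n]$.
\end{theorem}

Much less than $\BS$ is needed to exclude the second alternative. The cardinality scheme $\CS$ of Seetapun and Slaman \cite{SS} says that no $\Sigma^0_2$ formula defines an injection of $\N$ into a bounded set. It is strictly weaker than $\BS$ (see \cite{BCWWY}).

\begin{corollary}
\label{cor}
$\RCA+\CS+\forall X\exists k\,\DNR(k,X)$ proves $\WWKL$. In particular, both bounded principles imply $\WWKL$ over $\RCA+\BS$.
\end{corollary}

\begin{proof}
Suppose that $T$ has positive measure and no path. Choose $k$ with $\DNR(k,T)$, and let $F_0,F_1,\ldots$ be as in Theorem \ref{main}. Under $\BS$ there is a single $n$ with $\{0,\ldots,k-1\}\subseteq F_n$, contradicting $|F_n|<k$.

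To get by with $\CS$, define injections $s_n:F_n\rightarrow\{0,\ldots,k-1\}$ by primitive recursion. An element of $F_n\cap F_{n+1}$ keeps its value, and the other elements of $F_{n+1}$ receive the least values that remain free. If $i\in F_n$ for all $n\geq m$, then $s_n(i)=s_m(i)$ for all $n\geq m$. So the $\Sigma^0_2$ formula
\[
(\exists m)(\forall n\geq m)[i\in F_n\wedge s_n(i)=y]
\]
defines a total function $i\mapsto y$ with values below $k$. It is injective because each $s_n$ is. This contradicts $\CS$.
\end{proof}

We do not decide whether the implication holds over $\RCA$ alone. By Corollary \ref{cor}, any model in which it fails must have a $\Sigma^0_2$ injection of its whole first-order part into a bounded set.

Over $\BS$ the picture can be completed by separating the two bounded principles, which as far as we know has not been done before.

\begin{theorem}
\label{sep}
$\RCA+\BS+\forall X\exists k\,\DNR(k,X)$ does not prove $\exists k\forall X\,\DNR(k,X)$.
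\end{theorem}

\begin{corollary}
Over $\RCA+\BS$ we have
\[
\WKL\ \rightarrow\ \exists k\forall X\,\DNR(k,X)\ \rightarrow\ \forall X\exists k\,\DNR(k,X)\ \rightarrow\ \WWKL,
\]
and none of these implications reverses.
\end{corollary}

\begin{proof}
The first two implications are immediate, and they are strict by Theorems \ref{thDHS} and \ref{sep}. The third is Corollary \ref{cor}. By \cite{YS} there is an $\omega$-model of $\WWKL$ in which $\WKL$ fails. It satisfies $\IS$, so by Theorem \ref{thDHS} it does not satisfy $\forall X\exists k\,\DNR(k,X)$.
\end{proof}

The proof of Theorem \ref{main} has some resemblance to Liu's proof \cite{Liu12} that $\mathsf{RT}^2_2$ does not imply $\WKL$. Faced with finitely many incompatible valuations, Liu does not try to find out which one is correct. His conditions have several parts, each with its own initial segment. His operation $Cross$ compares the number of valuations with the number of parts by the pigeonhole principle, and produces a condition that copes with the valuations together. The part that yields the solution is identified only at the end.

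We also use parts and valuations, in order to compute a path. Our valuations are finite supermartingales, and here it is the parts that outnumber the valuations. Intersections are replaced by linear combinations. The resulting step is the rounding argument with ``floating'' variables that is familiar in discrepancy theory from Beck and Fiala \cite{BF} and B\'ar\'any and Grinberg \cite{BG}. The lists of valuations that we use are a coherent form of the constant-bound enumerations of \cite{Liu15}.

Section \ref{sec2} introduces valuations and the requirements. Section \ref{sec3} shows how the first step works when $k=3$. Section \ref{sec4} defines the conditions and derives Theorem \ref{main} from two lemmas, which are proved in Sections \ref{sec5} and \ref{sec6}. Theorem \ref{sep} is proved in Section \ref{sec7}.

\section{Preliminaries}
\label{sec2}

In Sections \ref{sec2}--\ref{sec6} we argue in $\RCA$. Fix a tree $T$ and a rational $0<q<1$ with $|T\cap 2^n|\geq q2^n$ for all $n$. Fix also a $k$-bounded function $g$ that is DNR relative to $T$. Necessarily $k\geq2$. Put $K=q^{-2}+2$.

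We begin with a device of Ku\v{c}era \cite{Kucera}. Read a binary string $\sigma$ from left to right while keeping a current word, initially empty. Append each bit to the current word. If the result is not in $T$, count one \emph{exit} and reset the current word to the empty string. Let $\nu(\sigma)$ be the number of exits. Clearly $\sigma\preceq\tau$ implies $\nu(\sigma)\leq\nu(\tau)$.

\begin{fact}
\label{tail}
If $Y\in2^\N$ and $\nu(Y\uhr n)\leq b$ for all $n$, then $T$ has a path.
\end{fact}

\begin{proof}
By $\Sigma^0_1$ induction there is a greatest $j\leq b$ of the form $\nu(Y\uhr n)$. Take the least $n$ that gives this value. The current word is empty after $Y\uhr n$, and no exit occurs later. So deleting the first $n$ bits of $Y$ leaves a path through $T$.
\end{proof}

\begin{fact}
\label{mean}
For each $n$, the average of $(1+q)^{\nu(\sigma)}$ over $\sigma\in2^n$ is at most $q^{-2}$.
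\end{fact}

\begin{proof}
Let $\sigma\in2^n$ have at least $j$ exits, and write $\sigma=\tau\rho$, where $\tau$ is the shortest initial segment with $j$ exits. Then $\sigma$ has a further exit iff $\rho\notin T$. For fixed $\tau$ this holds for a proportion at most $1-q$ of the strings $\rho$. By induction on $j$, the proportion of $\sigma\in2^n$ with $\nu(\sigma)\geq j$ is at most $(1-q)^j$. So the average is at most $\sum_{j\leq n}(1+q)^j(1-q)^j\leq q^{-2}$.
\end{proof}

\begin{definition}
\label{val}
A \emph{valuation of length $n$} is a rational-valued function $p$ on $2^{\leq n}$ such that, for all $\sigma\in2^{\leq n}$,
\begin{enumerate}
\item $p(\sigma)$ is an integer multiple of $2^{-|\sigma|}$;
\item $p(\langle\rangle)\leq K$;
\item $p(\sigma0)+p(\sigma1)\leq2p(\sigma)$ if $|\sigma|<n$;
\item $p(\sigma)\geq(1+q)^{\nu(\sigma)}$.
\end{enumerate}
A finite set $L$ of valuations of length $n$ is \emph{acceptable} iff for every $m\geq n$, some valuation of length $m$ extends a member of $L$.
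\end{definition}

Items (2)--(4) give $0<p(\sigma)\leq2^{|\sigma|}K$. So there are finitely many valuations of length $n$, and $T$ computes the set of them from $n$. Hence acceptability is $\Pi^{0,T}_1$. Note also that acceptable sets are non-empty, and that the restriction of a valuation to a shorter length is a valuation.

\begin{fact}
\label{exist}
There are valuations of every length.
\end{fact}

\begin{proof}
Fix $n$. For $\sigma\in2^{\leq n}$ let $d(\sigma)$ be the average of $(1+q)^{\nu(\tau)}$ over the extensions $\tau\in2^n$ of $\sigma$. Let $p(\sigma)$ be the multiple of $2^{-|\sigma|}$ with
\[
d(\sigma)+2^{-|\sigma|}\leq p(\sigma)<d(\sigma)+2^{1-|\sigma|}.
\]
Item (2) follows from Fact \ref{mean}, and item (4) from the monotonicity of $\nu$. For item (3),
\[
p(\sigma0)+p(\sigma1)<d(\sigma0)+d(\sigma1)+2^{1-|\sigma|}=2\big(d(\sigma)+2^{-|\sigma|}\big)\leq2p(\sigma).\qedhere
\]
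\end{proof}

Our construction has a \emph{part} for each number $i$, which is an attempt at a sequence $Y$ as in Fact \ref{tail}. At each length $n\geq i$, part $i$ is either \emph{settled} on one string of length $n$ or is \emph{floating} among several. The strings on which a given part settles will extend one another. To make the parts progress, we satisfy the requirements
\[
Q_n:\ \textrm{fewer than $k$ of the parts $0,\ldots,n$ are floating at length $n$}.
\]
To make their progress useful, we satisfy the requirements
\[
R_i:\ \textrm{whenever part $i$ is settled on $\sigma$, we have } \nu(\sigma)\leq2^{i+1}K/q.
\]
Before defining the conditions, we look at a single step in the simplest case.

\section{First step}
\label{sec3}

This section is only an illustration. Let $k=3$. We will see in Lemma \ref{lists} that $g$ then supplies, at each length, an acceptable set of at most two valuations $p,p'$. By item (4) of Definition \ref{val}, it would be enough to keep the values of both bounded along a growing string $\sigma$.

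The difficulty is that $p$ may increase from $\sigma$ to $\sigma0$ while $p'$ increases from $\sigma$ to $\sigma1$. Whichever bit we append, the valuation that increased may turn out to be the only one with long extensions. That valuation may then split in two, and the same thing may happen again. In view of Theorem \ref{thDGJM}, no rule for choosing the bits of a single string can overcome this.

So take three strings $\sigma_0,\sigma_1,\sigma_2$, one more than there are valuations, and try to keep the two sums $\sum_ip(\sigma_i)$ and $\sum_ip'(\sigma_i)$ from increasing. Let
\[
v_i=\big(p(\sigma_i1)-p(\sigma_i0),\ p'(\sigma_i1)-p'(\sigma_i0)\big).
\]

\medskip

\textbf{Case i.} For some $i$, the two coordinates of $v_i$ do not have opposite signs. Then one of the two bits increases neither valuation, and we append it to $\sigma_i$.

\medskip

\textbf{Case ii.} The valuations are incompatible on all three strings, in the sense that they prefer different bits. Three vectors in the plane are linearly dependent, so choose $t_0,t_1,t_2$ with $\sum_it_iv_i=0$ and $\max_i|t_i|=1$. Replace $\sigma_i$ by the probability distribution that gives weight $(1+t_i)/2$ to $\sigma_i1$ and weight $(1-t_i)/2$ to $\sigma_i0$. The sum of the three expected values of $p$ is then
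\[
\sum_i\frac{p(\sigma_i0)+p(\sigma_i1)}{2}+\frac12\sum_it_i\big(p(\sigma_i1)-p(\sigma_i0)\big)\ \leq\ \sum_ip(\sigma_i),
\]
and likewise for $p'$. A part with $|t_i|=1$ has received a definite new bit. The other two may be left floating.

\medskip

In either case some part has advanced and neither sum has increased, so it does not matter which valuation survives. To repeat the step we must allow the parts to be distributions from the outset. This leads to our conditions.

\section{Conditions}
\label{sec4}

A \emph{distribution on $2^n$} is a non-negative rational-valued function $\mu$ on $2^n$ with sum $1$. Its \emph{support} $\supp\mu$ is the set of strings at which it is positive. For a valuation $p$ of length $n$ we write $p(\mu)=\sum_{\sigma\in2^n}\mu(\sigma)p(\sigma)$.

\begin{definition}
\label{cond}
A \emph{condition of length $n$} is a tuple $c=(L,\mu_0,\ldots,\mu_n)$, where $L$ is a non-empty set of valuations of length $n$, each $\mu_i$ is a distribution on $2^n$, and
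\begin{equation}
\label{inv}
\sum_{i\leq n}2^{-i}p(\mu_i)\leq(2-2^{-n})K\qquad\textrm{for every } p\in L.
\end{equation}
We call $L$ the \emph{list} of $c$ and $\mu_i$ \emph{part $i$} of $c$. Part $i$ is \emph{settled on $\sigma$} iff $\supp\mu_i=\{\sigma\}$. It is \emph{floating} iff its support has at least two elements.
\end{definition}

\begin{definition}
A condition $d=(L',\mu'_0,\ldots,\mu'_m)$ \emph{extends} $c=(L,\mu_0,\ldots,\mu_n)$ iff $m\geq n$, every member of $L'$ extends a member of $L$, and for each $i\leq n$, every string in $\supp\mu'_i$ extends a string in $\supp\mu_i$.
\end{definition}

Extension is transitive. The requirements $R_i$ are built into the definition of a condition.

\begin{fact}
\label{R}
If part $i$ of a condition is settled on $\sigma$, then $\nu(\sigma)\leq2^{i+1}K/q$.
\end{fact}

\begin{proof}
Take any $p$ in the list. All terms in \eqref{inv} are positive, so
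\[
q\,\nu(\sigma)\leq(1+q)^{\nu(\sigma)}\leq p(\sigma)\leq2^{i+1}K.\qedhere
\]
\end{proof}

\subsection{The general plan}
Theorem \ref{main} rests on two lemmas. The first is the only place where $g$ is used. The second is a statement of finite combinatorics and carries the main idea.

\begin{lemma}
\label{lists}
There is a sequence $L_0,L_1,\ldots$ such that each $L_n$ is an acceptable set of fewer than $k$ valuations of length $n$, and every member of $L_{n+1}$ extends a member of $L_n$.
\end{lemma}

\begin{lemma}
\label{cross}
Let $c$ be a condition of length $n$ with list $L$. Let $L'$ be a non-empty set of valuations of length $n+1$, each extending a member of $L$. Then some condition $d$ of length $n+1$ with list $L'$ extends $c$ and has at most $|L'|$ floating parts. Moreover, $d$ can be found primitive recursively from $c$, $L'$ and $K$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
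Take $L_0,L_1,\ldots$ from Lemma \ref{lists}. Let $c_0$ consist of $L_0$ and the unique distribution on $2^0$. This is a condition by item (2) of Definition \ref{val}. By Lemma \ref{cross} and primitive recursion we obtain conditions $c_0,c_1,\ldots$ with these properties.
\begin{enumerate}
\item The condition $c_n$ has length $n$ and list $L_n$.
\item If $m\leq n$, then $c_n$ extends $c_m$.
\item The set $F_n$ of those $i\leq n$ such that part $i$ of $c_n$ is floating has at most $|L_n|<k$ elements.
\end{enumerate}
Thus every $Q_n$ is satisfied.

If each $i$ belongs to $F_n$ for all sufficiently large $n$, then the second alternative of the theorem holds. Otherwise fix $i$ such that part $i$ of $c_n$ is settled for infinitely many $n$, and for each such $n$ let $\sigma_n\in2^n$ be the string on which it is settled. By item (2) these strings form a chain. Their union $Y$ exists by $\Delta^0_1$ comprehension, since $Y(x)=\sigma_n(x)$ for the least such $n>x$. By Fact \ref{R} and the monotonicity of $\nu$, we have $\nu(Y\uhr m)\leq2^{i+1}K/q$ for all $m$. By Fact \ref{tail}, $T$ has a path.
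\end{proof}

The sequence $c_0,c_1,\ldots$ is computed uniformly from $g\oplus T$, and in the standard model one of the parts $0,\ldots,k-1$ is settled infinitely often. Take for $T$ a computable tree of positive measure all of whose paths are Martin-L\"of random. We get $k$ Turing functionals such that every $k$-bounded DNR function is mapped to a Martin-L\"of random set by at least one of them. By Theorem \ref{thDGJM}, one functional would not do for $k\geq3$.

\section{Proof of Lemma \ref{lists}}
\label{sec5}

\begin{proof}[Proof of Lemma \ref{lists}]
We use $g$ to discard valuations one at a time.

\begin{claim}
From a set $L$ of at least $k$ valuations of the same length, $g\oplus T$ uniformly computes a member $p$ of $L$ such that, if $L$ is acceptable, then so is $L\setminus\{p\}$.
\end{claim}

Granting the claim, let $r(L)$ be the result of discarding members of $L$ in this way until fewer than $k$ are left. If $L$ is acceptable then so is $r(L)$, by $\Pi^0_1$ induction on the number of members discarded. For a set $L$ of valuations of length $n$, let $L^+$ be the set of all valuations of length $n+1$ that extend a member of $L$. If $L$ is acceptable then so is $L^+$, because restrictions of valuations are valuations.

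The set $V$ of all valuations of length $0$ is acceptable by Fact \ref{exist}. Define $L_0=r(V)$ and $L_{n+1}=r(L_n^+)$ by primitive recursion. Every $L_n$ is acceptable, by $\Pi^0_1$ induction on $n$, and the other properties are clear. It remains to verify the claim.

\begin{proof}[Proof of the claim]
Let $p_0,\ldots,p_{k-1}$ be the first $k$ members of $L$, and let $n$ be their length. Compute an index $e$ such that $\Phi^T_e(e)$ searches for $j<k$ and $m\geq n$ for which no valuation of length $m$ extends a member of $L\setminus\{p_j\}$, and outputs the first $j$ found. Let $p=p_{g(e)}$.

Suppose that $L$ is acceptable but $L\setminus\{p\}$ is not. Then the search halts with some output $j$, and $j\neq g(e)$ because $g$ is DNR relative to $T$. So $L$ is the union of the two sets $L\setminus\{p_j\}$ and $L\setminus\{p\}$. For each of them there is a length at which none of its members has an extension. At the larger of these two lengths no member of $L$ has an extension, a contradiction.
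\end{proof}
\end{proof}

\section{Satisfying $Q_n$}
\label{sec6}

We now prove Lemma \ref{cross}. Fix $c=(L,\mu_0,\ldots,\mu_n)$ and $L'$ as in its statement. The first step is to pass to length $n+1$ without making any choice. For $i\leq n$ and $\sigma\in2^n$ put
\[
\mu'_i(\sigma0)=\mu'_i(\sigma1)=\mu_i(\sigma)/2,
\]
and let $\mu'_{n+1}$ be the uniform distribution on $2^{n+1}$.

\begin{fact}
\label{lengthen}
$d_0=(L',\mu'_0,\ldots,\mu'_{n+1})$ is a condition extending $c$.
\end{fact}

\begin{proof}
Let $p'\in L'$ extend $p\in L$. Item (3) of Definition \ref{val} gives $p'(\mu'_i)\leq p(\mu_i)$ for $i\leq n$. Applied at every level, it also gives $p'(\mu'_{n+1})\leq p'(\langle\rangle)\leq K$. Therefore
\[
\sum_{i\leq n+1}2^{-i}p'(\mu'_i)\leq(2-2^{-n})K+2^{-n-1}K=(2-2^{-n-1})K.
\]
The requirement on supports is immediate.
\end{proof}

All parts of $d_0$ are floating. We now play them off against one another.

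\subsection{Construction}
Let $l=|L'|$. Suppose that $d=(L',\eta_0,\ldots,\eta_{n+1})$ is a condition extending $c$; initially $d=d_0$. Call $\sum_i|\supp\eta_i|$ the \emph{size} of $d$.

\medskip

\textbf{Case i.} At most $l$ parts of $d$ are floating. Then $d$ is the condition we want, and we stop.

\medskip

\textbf{Case ii.} There is a set $J$ of $l+1$ floating parts. For each $i\in J$ pick distinct strings $\alpha_i,\beta_i\in\supp\eta_i$, and form the vector
\[
v_i=\big(2^{-i}(p(\alpha_i)-p(\beta_i))\big)_{p\in L'}\in\mathbb{Q}^{l}.
\]
There are more of these vectors than there are valuations. By Lemma \ref{dep} below there are integers $t_i$, not all zero, with $\sum_{i\in J}t_iv_i=0$. Interchanging $\alpha_i$ and $\beta_i$ where necessary, we may assume that every $t_i\geq0$. Let
\[
\delta=\min\{\eta_i(\beta_i)/t_i:\ i\in J,\ t_i>0\}.
\]
For each $i\in J$, move the weight $\delta t_i$ from $\beta_i$ to $\alpha_i$ in $\eta_i$. Leave the other parts as they are, and call the result $d'$. We check that $d'$ is a condition extending $c$, of smaller size than $d$.
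\begin{enumerate}
\item Each part of $d'$ is a distribution, since $\delta t_i\leq\eta_i(\beta_i)$.
\item For each $p\in L'$, the left side of \eqref{inv} changes by
\[
\delta\sum_{i\in J}t_i2^{-i}\big(p(\alpha_i)-p(\beta_i)\big)=0.
\]
So $d'$ is a condition.
\item No support gains a string, since $\alpha_i$ was already in $\supp\eta_i$. So $d'$ extends $d$, and hence $c$.
\item For an $i$ at which the minimum $\delta$ is attained, $\beta_i$ leaves the support. So the size drops.
\end{enumerate}
Replace $d$ by $d'$ and start again.

\medskip

Case ii can occur at most as many times as the size of $d_0$, so the construction stops in Case i. Always making the least available choice turns it into a primitive recursive procedure. To finish the proof of Lemma \ref{cross} we need the dependence used in Case ii. We derive it from the finite pigeonhole principle by the usual counting argument, which shows both that it is available in $\RCA$ and that it can be found by a bounded search.

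\begin{lemma}
\label{dep}
For any $v_0,\ldots,v_l\in\mathbb{Q}^l$ there are integers $t_0,\ldots,t_l$, not all zero and bounded primitive recursively in the $v_i$, such that $\sum_it_iv_i=0$.
\end{lemma}

\begin{proof}
Clearing denominators, assume that all entries are integers of absolute value at most $B$. Let $C=2(l+1)B+1$ and $N=C^l$. As $u$ ranges over the $(N+1)^{l+1}$ elements of $\{0,\ldots,N\}^{l+1}$, the vector $\sum_iu_iv_i$ takes at most
\[
\big(2(l+1)BN+1\big)^l\leq\big(C(N+1)\big)^l=N(N+1)^l<(N+1)^{l+1}
\]
values. So two different tuples $u,u'$ give the same vector. Take $t=u-u'$.
\end{proof}

\section{Proof of Theorem \ref{sep}}
\label{sec7}

We adapt the model construction of Dorais, Hirst and Shafer \cite{DHS}, which treats requirements in blocks along a cut and uses the bushy trees of \cite{AKLS}. They avoid $2$-bounded DNR functions. We have to avoid $j$-bounded ones for nonstandard $j$, and we pay for this by enlarging $k$.

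Fix a countable first-order model $M$ of $\BS+\neg\IS$. It has a $\Sigma^0_2$-definable proper cut $I=\{s:\exists y\,\theta(s,y)\}$, where $\theta$ is $\Pi^0_1$. Fix $a\in M\setminus I$. Call $X\subseteq M$ \emph{good} if $(M,X)$ satisfies $\mathsf{I}\Sigma^0_1+\BS$ with $X$ as a predicate. The $\Delta^0_1(X)$ subsets of $M$ then form a model of $\RCA+\BS$.

Call a formula \emph{simple} if it is built from $\Sigma^0_1(X)$ formulas by connectives and bounded quantifiers. For good $X$, simple formulas are $\Delta^0_2(X)$ and satisfy induction and the least number principle \cite[Chapter I]{HP}. Below, all strings, trees and finite sets are coded in $M$.

A set $B$ of $k$-ary strings is \emph{$w$-big above $\sigma$} if there is a finite tree with root $\sigma$ whose leaves are in $B$ and whose other nodes have at least $w$ immediate successors each. Otherwise $B$ is \emph{$w$-small above $\sigma$}. If $B$ is $\Sigma^0_1(X)$, then so is its bigness. We use three standard facts about $\Sigma^0_1(X)$ sets, for good $X$.
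\begin{enumerate}
\item[(a)] If $B$ is $w$-big and $C$ is $w$-small above $\sigma$, then $C$ is $w$-small above some $\tau\in B$ extending $\sigma$; in particular $\tau\notin C$. Otherwise we could attach a tree for $C$ to each leaf of a tree for $B$.
\item[(b)] A union of $j$ uniformly $\Sigma^0_1(X)$ sets, each $w$-small above $\sigma$, is $jw$-small above $\sigma$. Otherwise label each leaf of a tree for the union by a set that contains it. Working towards the root, give each node a label shared by $w$ of its successors. The label of the root names a $w$-big set.
\item[(c)] The set of strings $\tau$ such that $\tau(e)=\Phi^X_e(e)$ for some $e<|\tau|$ is $2$-small above the empty string.
\end{enumerate}

\begin{lemma}
\label{step}
Let $X$ be good and let $r\geq1$ be standard. For $i<r$ let $X_i$ be $\Delta^0_1(X)$ and let $j_i\in M$ be positive. Suppose that for each $i$, no $j_i$-bounded $\Delta^0_1(X)$ function is DNR relative to $X_i$. Then there are $k\in M$ and a $k$-bounded $f$, DNR relative to $X$, such that $X\oplus f$ is good and, for each $i$, no $j_i$-bounded $\Delta^0_1(X\oplus f)$ function is DNR relative to $X_i$.
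\end{lemma}

\begin{proof}
Let $j=1+\sum_{i<r}j_i$, $w_s=2j^s$ and $k=w_a$. For certain $s\in I$ we define a $k$-ary string $\sigma_s$ and an index of a $\Sigma^0_1(X)$ set $B_s$ that is closed under extension and $w_s$-small above $\sigma_s$. We start with the empty string and the set in (c).

\medskip

\emph{Step $s$.} Write $\sigma,B,w$ for $\sigma_s,B_s,w_s$, and let $b$ be the code of the construction so far. Consider the following $(r+1)b$ properties of a string $\tau$, for $e<b$ and $i<r$:
\[
P_e:\ \Phi_e^{X\oplus\tau}(e)\!\downarrow,\qquad\qquad
P_{e,i}:\ (\exists x)[\Phi_e^{X\oplus\tau}(x)\!\downarrow=\Phi_x^{X_i}(x)\!\downarrow].
\]
They are $\Sigma^0_1(X)$ and persist under extension. Let $D_m$ be the union of $B$ with the set of strings that have at least $m$ of these properties. Then $D_0$ is $w$-big above $\sigma$ and $D_{(r+1)b+1}=B$ is not. Let $m$ be greatest such that $D_m$ is $w$-big above $\sigma$.

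By (a) there is a $\tau\in D_m$ extending $\sigma$ above which $D_{m+1}$ is $w$-small. Since $k\geq w$, a second use of (a) lets us take $|\tau|\geq b$. The set $E$ of properties that $\tau$ has contains exactly $m$ elements, and any extension of $\tau$ with a property outside $E$ lies in $D_{m+1}$.

For $i<r$, $x\in M$ and $v<j_i$, let $C_{i,x,v}$ be the set of all $\rho$ such that $\Phi_e^{X\oplus\rho}(x)\!\downarrow=v$ for some $e<b$ with $P_{e,i}\notin E$. We claim that for each $i$ there is an $x_i$ such that all the sets $C_{i,x_i,v}$ with $v<j_i$ are $w$-small above $\tau$. If not, let $h(x)$ be the first $v<j_i$ for which $C_{i,x,v}$ is found to be $w$-big above $\tau$. This $h$ is total and $\Delta^0_1(X)$. By (a), some extension of $\tau$ lies in $C_{i,x,h(x)}$ but not in $D_{m+1}$, so $h(x)\neq\Phi^{X_i}_x(x)$. Thus $h$ is a $j_i$-bounded DNR function relative to $X_i$, contrary to hypothesis.

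Put $\sigma_{s+1}=\tau$ and
\[
B_{s+1}=D_{m+1}\cup\bigcup_{i<r}\ \bigcup_{v<j_i}C_{i,x_i,v}.
\]
By (b), this set is $w_{s+1}$-small above $\tau$. As the record of the step we take the least tuple $(y,m,\tau,E,x_0,\ldots,x_{r-1})$ that has the properties just described, including this smallness, and satisfies $\theta(s,y)$. These properties are simple, so a least tuple exists.

\medskip

Call a finite sequence of such records, for the steps $0,\ldots,s-1$, a \emph{run of length $s$}. Being a run is a simple property, and there is at most one run of each length. The witnesses $y$ ensure that the length of a run lies in $I$, so every run can be prolonged by one step. The codes of runs are unbounded in $M$. Indeed, if they were bounded, the set of their lengths would be defined by a simple formula, would contain $0$, would be closed under successor and would omit $a$.

So the numbers $b$ are unbounded, and $f=\bigcup_s\sigma_s$ is a total $k$-bounded function whose initial segments are coded in $M$. No initial segment of $f$ lies in any $B_s$, because these sets increase, are closed under extension, and satisfy $\sigma_s\notin B_s$. In particular $f$ is DNR relative to $X$. Moreover, at every step, the properties in $E$ are exactly those of the step's properties that hold of some initial segment of $f$.

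For the properties $P_e$ this says that the record of a step codes the jump of $X\oplus f$ below $b$. So the initial segments of this jump are coded in $M$, which gives $\Sigma^0_1$ induction relative to $X\oplus f$. It also says that the jump is $\Delta^0_2(X)$. Hence every $\Sigma^0_2(X\oplus f)$ formula is equivalent to a $\Sigma^0_2(X)$ formula, and $\BS$ holds relative to $X\oplus f$. Thus $X\oplus f$ is good.

Finally, suppose that $\Phi_e^{X\oplus f}$ is total, $j_i$-bounded and DNR relative to $X_i$. Take a step $s$ with $b>e$. At this step $P_{e,i}\notin E$. So some initial segment of $f$ lies in $C_{i,x_i,v}\subseteq B_{s+1}$, where $v=\Phi_e^{X\oplus f}(x_i)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
Let $(j_n)_{n\in\omega}$ be a sequence of positive elements that is cofinal in $M$, and let $X_0=\emptyset$. We define good sets $X_n$ such that, for each $i\leq n$, no $j_i$-bounded $\Delta^0_1(X_n)$ function is DNR relative to $X_i$. For $i=n$ this is automatic, since no set computes a function that is DNR relative to itself. Given $X_n$, apply Lemma \ref{step} with $X=X_n$ and $r=n+1$ to obtain $f_n$, and let $X_{n+1}=X_n\oplus f_n$.

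Let $\mathcal{S}$ consist of the sets that are $\Delta^0_1(X_n)$ for some $n$. Then $(M,\mathcal{S})$ satisfies $\RCA+\BS$. If $X$ is $\Delta^0_1(X_n)$, then $f_n$ computes a bounded DNR function relative to $X$ by a translation of indices. So $\forall X\exists k\,\DNR(k,X)$ holds. On the other hand, given $k\in M$, choose $n$ with $j_n\geq k$. Then $\DNR(k,X_n)$ fails in $(M,\mathcal{S})$. So $\exists k\forall X\,\DNR(k,X)$ fails.
\end{proof}

\end{document}
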